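\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rqe}[theo]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{Orbit closures in flag varieties for the centralizer of a nilpotent element: the exact range of normality in type A and in the spherical case}
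\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be the connected centralizer of a nilpotent element $e$ in the Lie algebra of a reductive group $G$, over an algebraically closed field of any characteristic. For $G=GL_n$, we show that the $Z$-orbit closures in the flag variety are all normal if and only if $e^2$ has rank at most one. For arbitrary $G$ and finitely many orbits, they are all normal except for the square-zero elements of rank at least three in type C and for one class in type F$_4$. These exceptions disappear in characteristic two. In all the positive cases the closures are Cohen--Macaulay, with rational or $F$-rational singularities. This extends a theorem of S.~Jacques on square-zero elements in types A, B, D. In his setting we also obtain rational resolutions and, in positive characteristic, global $F$-regularity.
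\end{abstract}

\section*{Introduction}

\paragraph{1.}
Consider a connected reductive group $G$ over an algebraically closed field $k$ of characteristic $p\geq0$, with Lie algebra $\g$ and flag variety $\B=G/B$. Given a nilpotent $e\in\g$, write $Z$ for the identity component of its centralizer. We ask for which $e$ all the $Z$-orbit closures in $\B$ are normal.

We call $e$ \emph{spherical} if $Z$ has finitely many orbits in $\B$. The components of the Springer fiber of $e$ are then among the orbit closures. Spherical nilpotent elements were classified by D.~Panyushev \cite{Pa94,Pa99} for $p=0$ and by R.~Fowler and G.~R\"ohrle \cite{FR} for good $p$; M.~Costantini \cite{Co} treated the unipotent analogue for bad $p$. In $\mathfrak{gl}_n$ they are the matrices of square zero.

\paragraph{2.}
Building on work of N.~Perrin and E.~Smirnov \cite{PS}, S.~Jacques \cite{Ja} proved normality for $G=GL_n$ or $SO_n$ and $e^2=0$. For $SO_n$ and $p=2$ he requires the image of $e$ to be totally isotropic. He obtains rational singularities for $p=0$, and the Cohen--Macaulay property for $p=0$ or in type A. He asks about the latter property in types B and D, and about type C and the exceptional types.

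A subvariety of $\B$ is \emph{multiplicity-free} if it is closed and irreducible and its class is a sum of distinct Schubert classes. M.~Brion \cite{Br01,Br03} showed that such a variety is normal and Cohen--Macaulay, with rational singularities if $p=0$. M.~Larson \cite{La} recently showed that it is $F$-rational if $p>0$, but need not be $F$-pure. M.~Bender and N.~Perrin \cite{BP} applied Brion's theorem to elements of height two in simply laced types and in type B, for $p$ zero or large enough, and gave a non-normal example in type C. Finally, X.~He and J.~F.~Thomsen \cite{HT} proved Frobenius splitting for varieties $\overline{HBwB}/B$, with $H$ reductive, when the weight $2\rho_H-\rho_G$ is dominant, and global $F$-regularity when it is also regular. In Jacques's setting this weight is zero or fundamental, so it is not regular in general.

\paragraph{3.}
Our first theorem settles type A for all nilpotent elements. Its positive part includes elements with infinitely many orbits, namely those of Jordan type $(3,2^a,1^b)$.

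\begin{theo}\label{theo:A}
Let $G=GL_n$, in any characteristic, and let $e$ be nilpotent.
\begin{enumerate}
\item[(i)] If $\rk e^2\leq1$, every $Z$-orbit closure in $\B$ is multiplicity-free. Hence it is normal and Cohen--Macaulay, has rational singularities if $p=0$, and is $F$-rational if $p>0$.
\item[(ii)] If $\rk e^2\geq2$, some $Z$-orbit closure is not normal.
\end{enumerate}
\end{theo}

The second theorem settles the spherical case for all groups. By an \emph{orthogonal set} we mean a set $\Pi$ of pairwise orthogonal roots which is contained in some base of the root system. We put $e_\Pi=\sum_{\beta\in\Pi}e_\beta$, where the $e_\beta$ are nonzero root vectors, and $h_\Pi=\sum_{\beta\in\Pi}\beta^\vee$. We say that $e$ is \emph{of conic type} if $p\neq2$ and the component of $e$ in some simple factor is one of the following:
\begin{enumerate}
\item[-] in type C, a square-zero matrix of rank at least three;
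\item[-] in type F$_4$, a conjugate of $e_\Pi$ with $\Pi$ made of a long and a short root (the class $A_1+\widetilde A_1$).
\end{enumerate}

\begin{theo}\label{theo:spherical}
Let $G$ be any connected reductive group, in any characteristic, and let $e$ be spherical.
\begin{enumerate}
\item[(i)] If $e$ is not of conic type, every $Z$-orbit closure in $\B$ has the properties listed in Theorem \ref{theo:A}(i).
\item[(ii)] If $e$ is of conic type, some $Z$-orbit closure is not normal.
\end{enumerate}
\end{theo}

In particular the isotropy hypothesis of \cite{Ja} can be dropped, and type C is no exception when $p=2$.

\begin{cor}\label{cor:classical}
Let $G$ be $GL_n$, $SO_n$ or $Sp_n$, and let $e^2=0$. The $Z$-orbit closures in $\B$ are all normal and Cohen--Macaulay, unless $G=Sp_n$, $p\neq2$ and $\rk e\geq3$. In that case one of them is not normal.
\end{cor}

The third theorem strengthens the conclusion. We say that $e_\Pi$ has \emph{height two} if $\langle\gamma,h_\Pi\rangle\leq2$ for all roots $\gamma$. In a simply laced factor all roots count as long. A resolution $q\colon X\to Y$ is \emph{rational} if $q_*\OO_X=\OO_Y$ and $R^iq_*\OO_X=R^iq_*\omega_X=0$ for $i>0$. A projective variety is \emph{globally $F$-regular} if the section ring of an ample line bundle is strongly $F$-regular \cite{Sm}.

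\begin{theo}\label{theo:Freg}
Let $e=e_\Pi$ have height two and not be of conic type. If $p=2$, assume that $\Pi$ consists of long roots. Then every $Z$-orbit closure $Y$ has a $Z$-equivariant rational resolution $X\to Y$, where $X$ is a tower of $\mathbb P^1$-bundles over a closed orbit. If $p>0$, both $X$ and $Y$ are globally $F$-regular.
\end{theo}

\begin{rqe}\label{rqe:Jacques}
Every element covered by the main theorem of \cite{Ja} has a connected centralizer and satisfies the hypotheses of Theorem \ref{theo:Freg}; see Section \ref{sec:conclusion}.
\end{rqe}

\paragraph{4.}
As in \cite{BP}, and as suggested in \cite{Ja}, we deduce normality from Brion's theorem. We must therefore show that certain projections are birational, and in particular separable. In \cite{BP} this comes from the fact that $Z$ has minimal rank in the sense of N.~Ressayre \cite{Re}, which fails in our new cases. We instead place $Z$ inside a larger group whose orbits are easy to describe, as the stabilizer of a point in an affine space. The stabilizers of flags in the larger group then have linear orbit closures in that space, and birationality comes down to the fact that a general point lies on one member of a pencil of hyperplanes. The main example is $Sp(W)$ acting on flags and vectors of $W$, whose orbits are studied in \cite{HeTr}. For parabolic induction of orbits, see \cite{Br01,CFG}.

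The resolutions of Theorem \ref{theo:Freg} are of the Bott--Samelson kind used in \cite{PS,BP,Ja}, and our splitting is a variant of that of \cite{HT}. We avoid the regularity hypothesis by finding an ample divisor in the zero set of the splitting, as is done for Schubert varieties in \cite{LRT}.

\paragraph{5.}
Two questions are left open. Outside type A, we do not treat non-spherical elements. We also do not know whether global $F$-regularity holds in all the cases of Theorems \ref{theo:A}(i) and \ref{theo:spherical}(i).

\paragraph{6.}
Section \ref{sec:models} lists the spherical elements in every characteristic and gives models for their centralizers. Birationality is proved for these models in Section \ref{sec:birationality}, and for $\rk e^2=1$ in Section \ref{sec:typeA}. Section \ref{sec:Freg} deals with resolutions and Section \ref{sec:counter} with non-normal orbit closures. The proofs are assembled in Section \ref{sec:conclusion}.

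\paragraph{7.}
Algebraic groups, including $Z$, carry their reduced structure. When we say that an intersection of subgroups or a stabilizer is smooth, we refer to the scheme-theoretic one. A subscript denotes a stabilizer, as in $K_a$.

\section{Models}\label{sec:models}

\subsection{General notation}\label{sec:notation}

Fix a maximal torus $T\subset B$. We write $\Phi$ for the roots, $u_\gamma\colon k\to U_\gamma$ for the root subgroups, and $\Phi_P$ for the roots of a subgroup $P\supset T$. A cocharacter $h$ defines a grading $\g=\bigoplus\g(i)$ and a parabolic subgroup $P(h)$ with Lie algebra $\bigoplus_{i\geq0}\g(i)$. We write $P(h)=LU$, where $L$ is the centralizer of $h$ and $U$ is the unipotent radical. The flag variety of $L$ is $\B_L$.

For a simple root $\alpha$, let $\pi_\alpha\colon\B\to G/P_\alpha$ be the usual $\mathbb P^1$-bundle. Its fibers are the \emph{$\alpha$-lines}. A parabolic subgroup is \emph{small} if it is a Borel subgroup or the stabilizer of a line. We say that $\alpha$ \emph{raises} an irreducible closed $Y\subset\B$ if $\pi_\alpha$ is generically finite on $Y$, and we put $Y^\alpha=\pi_\alpha^{-1}(\pi_\alpha(Y))$.

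\begin{theo}[Brion, Larson]\label{theo:Brion}
Let $Y\subset\B$ be closed and irreducible.
\begin{enumerate}
\item[(i)] $Y$ is multiplicity-free if and only if, for every $\alpha$ raising $Y$, the map $Y\to\pi_\alpha(Y)$ is birational and $Y^\alpha$ is multiplicity-free.
\item[(ii)] If so, $Y$ is normal and Cohen--Macaulay, and $H^0(\B,\mathcal L)\to H^0(Y,\mathcal L)$ is onto for every globally generated line bundle $\mathcal L$ on $\B$. Moreover $Y$ has rational singularities if $p=0$ and is $F$-rational if $p>0$.
\end{enumerate}
\end{theo}

This is \cite[Lemma 1, Theorem 1, Remark 3]{Br03}, except for $F$-rationality, which is \cite[Theorem 3.6]{La}.

The differential of $G\to G_{\mathrm{ad}}$ is bijective on the Lie algebras of maximal unipotent subgroups, and its kernel consists of central semisimple elements. By the Jordan decomposition it is an equivariant bijection on nilpotent elements. So the $Z$-orbits in $\B$ depend only on the image of $e$, and they are products of orbits for the simple factors. In the rest of this section $\Phi$ is irreducible, and we choose $G$ freely among the groups with this root system.

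\subsection{Spherical nilpotent elements}

The reduction to a Levi subgroup in the next proof is the one used in \cite{Pa99,FR}.

\begin{prop}\label{prop:list}
A spherical $e$ is conjugate to a sum $\sum e_i$ indexed by the simple factors $M_i$ of a standard Levi subgroup, where for each $i$ one of the following holds:
\begin{enumerate}
\item[(a)] $M_i$ has type A$_1$ and $e_i$ is a nonzero root vector;
\item[(b)] $M_i$ has type B$_2$ and $p=2$, or type G$_2$ and $p=3$. Here $e_i=e_\theta+e_{\theta'}$ for the highest long and short roots of $M_i$, and $e_i$ is fixed by a maximal unipotent subgroup of $M_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a maximal torus of $Z$ and $M=C_G(S)$, so that $e\in\Lie M$. If $x$ and $zx$ are $S$-fixed points of $\B$, with $z\in Z$, then $S$ and $z^{-1}Sz$ are maximal tori of $Z_x$. Hence $zx\in N_Z(S)x$. It follows that the Cartan subgroup $C_Z(S)=S\times C$, with $C$ connected unipotent, has finitely many orbits in $\B^S$. As $\B^S$ is a union of copies of $\B_M$, we get $\dim C\geq\dim\B_M$. So $C$ is a maximal unipotent subgroup of $M$.

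We may assume that $M$ is standard and $C\subset B$. The weight components of $e$ are fixed by $C$, so their weights are dominant for $M$. The component of weight zero vanishes because $e$ is nilpotent. Since $S$ is maximal, the roots occurring in $e$ span $\mathbb Q\Phi_M$. An irreducible root system has one dominant root of each length. So each $M_i$ has type A$_1$, B$_2$ or G$_2$, and in the last two cases both $\theta$ and $\theta'$ occur. Then $[e_{\theta-\theta'},e_{\theta'}]=0$, and the corresponding structure constant is $\pm2$ in type B$_2$ and $\pm3$ in type G$_2$.
\end{proof}

\begin{lem}\label{lem:Kempf}
Let $e=e_\Pi$, $P(h_\Pi)=LU$ and $H=(L_e)^\circ$. Then $Z\subset HU$.
\end{lem}

\begin{proof}
Assume $e\neq0$. By \cite[Section 3]{Ke}, the optimal destabilizing cocharacters of $e$ define one parabolic subgroup $Q$. It contains $Z$, and each of its maximal tori contains an optimal cocharacter. Let $S=(\bigcap_{\beta\in\Pi}\ker\beta)^\circ\subset Z$. Some optimal cocharacter lies in $M=C_G(S)$, whose roots are $\pm\Pi$. Thus $M\cap Q$ is parabolic in $M$, and the Lie algebra of its unipotent radical contains $e$. This forces $M\cap Q$ to be the Borel subgroup with roots $\Pi$, so $T\subset Q$. By orthogonality, the shortest rational cocharacter $\lambda$ of $T$ with $\langle\beta,\lambda\rangle\geq2$ for all $\beta\in\Pi$ is $h_\Pi$. Hence $Q=LU$. If $lu$ fixes $e$, comparing components in $\g(2)$ shows that $l$ fixes $e$.
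\end{proof}

\subsection{Definition of the models}

\begin{defi}
Let $L$ be connected reductive with maximal torus $T$. Let $H\subset L$ be a closed connected subgroup, $S=(T\cap H)^\circ$, and $E$ an $H$-module. The triple $(L,H,E)$ is \emph{folded} if there is an involution $\sigma$ of $X^*(T)\otimes\mathbb Q$, preserving $\Phi_L$, with the following properties.
\begin{enumerate}
\item[(F1)] The kernel of the restriction to $S$ is the $(-1)$-eigenspace of $\sigma$. Two roots of $L$ with the same restriction are equal or exchanged by $\sigma$.
\item[(F2)] Let $\gamma\in\Phi_L$. If $\sigma\gamma=\gamma$, then $H$ contains $H_\gamma:=U_\gamma$. Otherwise $\gamma\pm\sigma\gamma\notin\Phi_L\cup\{0\}$, $e_\gamma\notin\Lie H$, and $H$ contains a subgroup $H_\gamma=\{u_\gamma(t)u_{\sigma\gamma}(ct)\}$ with $c\neq0$.
\item[(F3)] The weights of $S$ in $E$ are $\pm\chi_1,\dots,\pm\chi_m$ ($m\geq0$), with multiplicity one. Here the $2\chi_i$ are the restrictions of pairwise orthogonal $\sigma$-fixed roots of $L$.
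\end{enumerate}
\end{defi}

For a symplectic space $W$, a connected reductive group $L_0$ and a torus $C$, the triple
\begin{equation}\label{eq:basic}
\bigl(GL(W)\times L_0\times C,\ Sp(W)\times L_0,\ W\bigr)
\end{equation}
is folded. Here $\sigma$ is the usual diagram involution for $GL(W)$, the identity for $L_0$, and $-1$ for $C$.

We call $(L_2,H_2)$ a \emph{quadric pair} if $p\neq2$, the connected reductive group $L_2$ has derived group $SO_{2j+1}$ or $Spin_{2j+1}$ ($j\geq1$), and $H_2$ is the stabilizer in this derived group of an anisotropic vector of $k^{2j+1}$. A triple is \emph{admissible} if it is folded, or if it equals $(L_1\times L_2,H_1\times H_2,E)$ with $(L_1,H_1,E)$ folded, $(L_2,H_2)$ a quadric pair, and $H_2$ acting trivially on $E$.

\begin{defi}
A \emph{model} for $Z$ consists of a parabolic subgroup $Q=P(h)=LU$, an admissible triple $(L,H,E)$, an $H$-equivariant homomorphism $\tau\colon U\to E$ and a point $a\in E$, such that:
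\begin{enumerate}
\item[(M1)] $\tau(h(t)uh(t)^{-1})=t\,\tau(u)$ for all $t\in k^\times$ and $u\in U$;
\item[(M2)] $Z=(K_a)^\circ$, where $K=HU$ acts on $E$ by $(ug)\cdot v=gv+\tau(u)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:models}
Let $e$ be as in the conclusion of Proposition \ref{prop:list}, or a square-zero element in type B or C with $p=2$. If $e$ is not of conic type, then $Z$ has a model or contains a maximal unipotent subgroup of $G$. Under the hypotheses of Theorem \ref{theo:Freg}, it has a model with $E=0$.
\end{prop}

The proof occupies the rest of this section. The element of Proposition \ref{prop:list}(b) in type G$_2$ needs no discussion.

Suppose that $e=e_\Pi$ and that $\g(i)=0$ for $i\geq4$, where $h=h_\Pi$. Put
\begin{equation}\label{eq:standard}
H=(L_e)^\circ,\qquad E=\g(3),\qquad \tau(u)=u\cdot e-e,\qquad a=0 .
\end{equation}
The action of $K$ on $E$ is then its action on $e+\g(3)$. Condition (M1) is clear, and (M2) follows from Lemma \ref{lem:Kempf}. So \eqref{eq:standard} is a model as soon as $(L,H,E)$ is admissible, and $E=0$ in height two. We check admissibility in the next two subsections.

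\subsection{Long roots}

Let $\Pi=\{\beta_1,\dots,\beta_r\}$ consist of long roots, normalized by $(\beta_i,\beta_i)=2$. Here $S=(\bigcap\ker\beta_i)^\circ$, and we take $\sigma=\prod s_{\beta_i}$. For a root $\gamma\notin\pm\Pi$, the numbers $c_i=(\gamma,\beta_i)$ lie in $\{0,\pm1\}$, and $\gamma+\beta_i$ is a root only if $c_i=-1$. Since $\gamma$ is not in the span of $\Pi$, we have $\frac12\sum c_i^2<(\gamma,\gamma)\leq2$. So at most three $c_i$ are nonzero, and $\gamma$ is long if at least two are. In particular $\g(i)=0$ for $i\geq4$.

Two roots with the same restriction to $S$ differ by an element of $\mathbb Z\Phi\cap\mathbb Q\Pi=\mathbb Z\Pi$, so their numbers $c_i$ agree modulo $2$. A root is determined by its restriction and its $c_i$. For a root of $L$, either all $c_i$ vanish, or exactly two are nonzero, say $c_i=1$ and $c_j=-1$. This gives (F1). It also shows that the weights of $S$ in $\g(3)$ have multiplicity one.

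If all $c_i$ vanish, $U_\gamma$ fixes $e$. In the other case $\gamma$ and $\sigma\gamma=\gamma-\beta_i+\beta_j$ are orthogonal long roots, and $\eta=\gamma+\beta_j=\sigma\gamma+\beta_i$ is a root. The structure constants involved are $\pm1$, so
\[
u_\gamma(s)u_{\sigma\gamma}(t)\cdot e=e+(bs+b't)e_\eta\qquad\text{with }b,b'\neq0 .
\]
This gives (F2).

Let $\gamma$ be a root of $\g(3)$. Then $(\gamma,\sigma\gamma)=-1$, so $\delta=\gamma+\sigma\gamma$ is a long $\sigma$-fixed root. The roots $\gamma$ and $-\sigma\gamma$ both occur in $\g(3)$, and they restrict to $S$ as $\pm\delta/2$. If another root $\gamma'$ of $\g(3)$ gives $\delta'\neq\pm\delta$, then $(\delta,\delta')=2(\delta,\gamma')$ is an even integer of absolute value less than $2$. So it is zero, which gives (F3).

\subsection{Short roots, in type G$_2$ or for $p\neq2$}

Assume that $\Pi$ contains a short root $\beta$ and that $e_\Pi$ is not of conic type. In each case below, $\g(i)=0$ for $i\geq4$.

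\paragraph{Type G$_2$, any $p$.}
Here $\Pi=\{\beta\}$ and $\Phi_L=\{\pm\delta\}$ with $\delta$ long. The groups $U_{\pm\delta}$ fix $e$, and the roots of $\g(3)$ are $(3\beta\pm\delta)/2$. So the triple is folded, with $\sigma=s_\beta$.

\paragraph{Type B.}
Take $G=SO(V)$ and $\g=\Lambda^2V$. The weights of $h$ in $V$ lie in $[-2,2]$, and $V(2)$ is a line $kf$. We have $e=f\wedge u+\omega$, with $u\in V(0)$ anisotropic and $\omega\in\Lambda^2V(1)$ nondegenerate. Then
\[
L=GL(V(2))\times GL(V(1))\times SO(V(0)),\quad H=Sp(V(1))\times SO(V(0))_u,\quad E=f\wedge V(1).
\]
This is a triple \eqref{eq:basic}, multiplied by a quadric pair if $\dim V(0)>1$.

\paragraph{Type C.}
If $\Pi$ has $s$ short and $l$ long roots, then $e^2=0$ and $\rk e=2s+l$. So $\Pi=\{\beta\}$. For $G=Sp_n$ we get $L=GL_2\times Sp_{n-4}$, $H=SO_2\times Sp_{n-4}$ and $E=0$. The pair $(GL_2,SO_2)$ is a quadric pair with $j=1$.

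\paragraph{Type F$_4$.}
Again $\Pi=\{\beta\}$ and $E=0$. The group $L$ has type B$_3$. It acts by similitudes on the seven-dimensional orthogonal module $\g(2)$, in which $e$ is anisotropic. Its connected center has no fixed vector there, so $H$ lies in the derived group. Thus $(L,H)$ is a quadric pair.

\subsection{Types B, C and F$_4$ in characteristic two}\label{sec:char2}

\paragraph{Types B and C.}
The elements of Proposition \ref{prop:list} are sums of commuting root vectors, each of square zero. So it is enough to treat all $e$ with $e^2=0$ in the natural module $V$. For a symmetric or alternating tensor $\omega$, let $\supp\omega$ be the smallest subspace $W$ with $\omega\in W\otimes W$. We claim that the centralizer of $e$ is the stabilizer of a pair $(v,\omega)\in V\times\Lambda^2V$ such that $kv+\supp\omega$ is totally isotropic.

In type C, $\g$ is the space of symmetric tensors in $V\otimes V$. We can write $e=v\otimes v+\omega$ in a unique way with $\omega$ alternating. Both $v$ and $\supp\omega$ lie in $\supp e=\im e$, which is isotropic.

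In type B, $\g=\Lambda^2V$. The polar form of the quadratic form $q$ is alternating, and its radical is spanned by a $G$-fixed vector $v_0$ with $q(v_0)=1$. We have $\ker e=(\supp e)^\perp$, and $\im e$ has codimension at most one in $\supp e$. So $e^2=0$ forces the polar form to vanish on $\supp e$. On $\supp e+kv_0$ the form $q$ is therefore the square of a linear form, whose kernel $W_1$ is a totally isotropic complement of $kv_0$. Then $e=v\wedge v_0+\omega$ with unique $v\in W_1$ and $\omega\in\Lambda^2W_1$. This proves the claim.

Put $W=\supp\omega$. If $v\in W$, take for $Q$ the stabilizer of $W$, with $\tau=0$ and $a=v$. If $v\notin W$, take for $Q$ the stabilizer of $W\subset W+kv$, defined by a cocharacter with weight $2$ on $W$ and $1$ on $v$. Put then $\tau(u)=uv-v$ and $a=0$. In both cases we obtain a model whose triple has the form \eqref{eq:basic}.

\paragraph{Type F$_4$.}
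We number the simple roots as in Bourbaki, with fundamental coweights $\varpi_i^\vee$. Since $p=2$, the short root vectors lie in a $G$-submodule $\mathfrak n$ of $\g$ containing no long root vector. So the vectors $e_\theta$ and $e_{\theta'}$ of the highest long and short roots are both fixed by the unipotent radical of $B$. The Weyl group is transitive on the pairs formed by a long and a short root at a given angle. This settles the short root vectors and case (b) of Proposition \ref{prop:list}.

There remains $e=e_{\beta_1}+e_{\beta_2}$, where $\beta_1=1242$ is long, $\beta_2=1221$ is short, and $\beta_1^\vee+\beta_2^\vee=\varpi_2^\vee$. By Lemma \ref{lem:Kempf}, $Z\subset P(\varpi_2^\vee)$. Moreover $Z$ fixes $e_{\beta_1}$ modulo $\mathfrak n+\g(3)$, and this class is a $B$-eigenvector. As $\beta_1$ is not orthogonal to $\alpha_3$, it follows that $Z\subset Q=P(h)=LU$ with $h=\varpi_2^\vee+\varpi_3^\vee$.

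The roots above $\beta_1$ are $\beta_1+\alpha_2$ and $\beta_1+\alpha_2+\alpha_1$. The short roots above $\beta_2$ are $\beta_2+\alpha_3$ and $\beta_2+\alpha_3+\alpha_4$. Let $E$ be the span of these four root spaces. It is a $Q$-module on which $U$ acts trivially, and $\tau(u)=u\cdot e-e$ takes values in $E$ and satisfies (M1). The group $L$ scales $e_{\beta_1}$ and $e_{\beta_2}$ by independent characters, so $Z\subset HU$ with $H$ the derived group of $L$. Finally $(L,H,E)$ is folded, with $\sigma=s_{\beta_1}s_{\beta_2}$ and with the roots $\alpha_1,\alpha_4$ in (F3). Taking $a=0$ completes the proof of Proposition \ref{prop:models}.

\section{Birationality in the spherical case}\label{sec:birationality}

\subsection{Two lemmas}

\begin{lem}\label{lem:admissible}
Let $(L,H,E)$ be admissible, $P\subset L$ a small parabolic subgroup, $R=H\cap P$ and $\rr=\Lie R$.
\begin{enumerate}
\item[(i)] $H$ has finitely many orbits in $\B_L$. In the folded case each of them contains a $T$-fixed point.
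\item[(ii)] $R$ is smooth. If $P$ is the stabilizer of a line, then $R$ is transitive on this line or fixes one of its points.
\item[(iii)] For $v$ in $E$ or in $E^*$, the orbit $Rv$ is an open subset of the vector space $\rr v$. Only finitely many subspaces $\rr v$ occur.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:model}
If $Z$ has a model, then it has finitely many orbits in $\B$, and their closures are multiplicity-free.
\end{lem}

\subsection{Proof of Lemma \ref{lem:admissible}}

It suffices to treat folded triples and quadric pairs separately.

\paragraph{Folded triples, (i) and (ii).}
No root is trivial on $S$. So $T\cap H=C_H(S)$ is connected, and equals $S$. By (F1) and (F2), $\hh=\Lie H$ is the direct sum of $\Lie S$ and of the lines $kX_\gamma=\Lie H_\gamma$, one for each $\sigma$-orbit of roots. These lines have distinct weights.

Suppose first that $P\supset T$. Then $\hh\cap\pp$ is spanned by $\Lie S$ and the $X_\gamma$ with $\gamma,\sigma\gamma\in\Phi_P$. These are tangent to smooth subgroups of $R$, so $R$ is smooth. If $P$ is a Borel subgroup, then $R=R^\circ N_R(S)$ and $N_R(S)\subset N_P(T)=T$, so $R$ is connected.

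Let now $P\supset T$ be the stabilizer of a line $\ell$, with Levi roots $\pm\gamma$. If $\sigma\gamma=\gamma$, then $R$ is transitive on $\ell$. Otherwise exactly one of $\pm\sigma\gamma$ is a root of $P$, say $\sigma\gamma$. Then $H_\gamma\subset R$ acts on $\ell$ as $U_\gamma$ does, while $X_{-\gamma}\notin\rr$. So the orbits of $R^\circ$, and hence of $R$, are the $U_\gamma$-fixed point and its complement. In both cases $R$ is connected, by the Borel case, and $\ell=R\cdot\ell^T$.

Thus $H\cdot\B_L^T$ contains every line that it meets, so it equals $\B_L$. This proves (i). It also shows that every small parabolic subgroup is $H$-conjugate to one containing $T$, whence (ii).

\paragraph{Folded triples, (iii).}
Since $E^*$ also satisfies (F3), we only treat $E$. We may assume $P\supset T$. Choose a basis $(b_\chi)$ of weight vectors and write $v=\sum v_\chi b_\chi$. Let $\delta_\chi$ be the $\sigma$-fixed root restricting to $2\chi$. The $SL_2$ attached to $\delta_\chi$ acts on $kb_\chi+kb_{-\chi}$ by its natural representation and fixes the other basis vectors. Its coroot lies in $S$. So $\rr v$ contains $v_\chi b_\chi-v_{-\chi}b_{-\chi}$, and
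\begin{equation}\label{eq:star}
b_\chi\in\rr v\quad\text{whenever }\delta_\chi\in\Phi_P\text{ and }v_{-\chi}\neq0 .
\end{equation}
One of $\pm\delta_\chi$ lies in $\Phi_P$. Hence $\rr v$ contains all the components $v_\chi b_\chi$.

Let $X_\gamma\in\rr$, and suppose that $X_\gamma v$ has more than one nonzero component. The $\chi_i$ are linearly independent. So $\gamma$ restricts to a difference $\psi-\chi$ of two weights, and
\[
X_\gamma v=c\,v_\chi b_\psi+c'v_{-\psi}b_{-\chi}
\]
with both terms nonzero. By (F1), $\delta_\psi+\delta_{-\chi}=\gamma+\sigma\gamma$. The right side pairs nonnegatively with a cocharacter defining $P$, so $\delta_\psi$ or $\delta_{-\chi}$ lies in $\Phi_P$. By \eqref{eq:star}, one of the two terms lies in $\rr v$, and then both do.

Therefore $\rr v$ is a coordinate subspace containing $v$, for every $v$. For $g\in R$, the space $g(\rr v)=\rr(gv)$ is again a coordinate subspace, so it equals $\rr v$ by connectedness. Thus $Rv\subset\rr v$. As $\dim Rv\geq\dim\rr v$, this proves (iii).

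\paragraph{Quadric pairs.}
We may replace $L$ by its derived group. Let $H$ be the stabilizer of $u$, with $(u,u)=1$, and let $P$ be the stabilizer of an isotropic flag $0=F^0\subset\dots\subset F^s$. Let $i$ be maximal with $u\perp F^i$. If $i<s$, choose $f\in F^{i+1}$ with $(f,u)=1$; if $i=s$, put $f=u$. For $y$ orthogonal to $F^i$ and to $u$, the operator $w\mapsto(f,w)y-(y,w)f$ lies in $\pp$ and sends $u$ to $y$. So $\pp u$ is the tangent space of the smooth $P$-stable variety $\{w\perp F^i:(w,w)=1\}$. Hence $Pu$ is open in this variety and $R$ is smooth.

It follows that the $H$-orbits of complete flags $F_1\subset\dots\subset F_j$ are the sets
\[
O_i=\{u\perp F_i,\ u\not\perp F_{i+1}\}\qquad(0\leq i<j)
\]
and the two components of $\{u\perp F_j\}$. Consider a line on which $F_i$ varies. It lies in one orbit if $u\not\perp F_{i-1}$, or if $i<j$ and $u\perp F_{i+1}$; then $R$ is transitive on it. In the remaining cases with $i<j$, the group $R$ fixes the point $F_i=F_{i+1}\cap u^\perp$. In the remaining case with $i=j$, two points of the line satisfy $u\perp F_j$. They lie in different orbits, so $R$ fixes both. \qed

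\subsection{Proof of Lemma \ref{lem:model}}

Let $P\subset G$ be a small parabolic subgroup and put $\Gamma=K\cap P$. The first two steps hold for every point $a\in E$. Since $P\cap Q$ contains a maximal torus, we may conjugate $(P,a)$ by $U$ and assume that $P$ contains a maximal torus of $L$.

\begin{enumerate}
\item \emph{The closure of $\Gamma a$ is a vector subspace, $\Gamma_a$ is smooth, and $K_a$ has finitely many orbits in $\B$.}

The group $L\cap P$ is a small parabolic subgroup of $L$, and $Q\cap P=(L\cap P)\ltimes(U\cap P)$ is smooth. So $\Gamma=R\ltimes(U\cap P)$ is smooth, where $R=H\cap P$. By (M1), $\tau$ is linear on each root subgroup. Hence $N=\tau(U\cap P)$ is a vector subspace, equal to the image of $\Lie(U\cap P)$ under $d\tau$. By Lemma \ref{lem:admissible}(iii), $\Gamma a=Ra+N$ is open in $\rr a+N$. This space is the image of the differential of the orbit map, so $\Gamma_a$ is smooth. We also see that $\Gamma$ has finitely many orbits in $E$.

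The Borel subgroups containing a maximal torus of $L$ form finitely many copies of $\B_L$. So $K$ has finitely many orbits in $\B$, and therefore in $\B\times E$. Hence $K_a$ has finitely many orbits in $\B$.

\item \emph{If $P$ is the stabilizer of a line $\ell$, and $x\in\ell$ has a finite $\Gamma_a$-orbit, then $\Gamma_a$ fixes $x$.}

By step 1, $(\Gamma_a)^\circ$ acts nontrivially on $\ell$. So it fixes at most two points, one of which is $x$. This proves the claim when $\Gamma$ has a fixed point in $\ell$. That is the case if $L\cap P$ is a Borel subgroup of $L$, since $Q\cap P$ is then connected and solvable. Otherwise $\ell$ is a line of a copy of $\B_L$, on which $h$ and $U\cap P$ act trivially. By Lemma \ref{lem:admissible}(ii), we may assume that $R$ is transitive on $\ell$.

Step 1 applies to $P$ and to the Borel subgroup fixing $x$. So $E'=\overline{\Gamma a}$ and $E_x=\overline{\Gamma_xa}$ are vector subspaces. The $\Gamma$-orbit of $(x,a)$ has dimension $\dim E'$, and also $1+\dim E_x$. Thus $E_x$ is a hyperplane of $E'$; let $\xi$ be an equation for it. Put $E_{gx}=gE_x$ for $g\in\Gamma$. These hyperplanes form the orbit $R[\xi]\subset\mathbb P(E'^*)$, which is complete of dimension at most one. It is not a point, because the hyperplanes cover $\Gamma a$.

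Now $E'^*$ is a quotient of $E^*$, so $R\xi$ is dense in a vector subspace by Lemma \ref{lem:admissible}(iii). Hence the $E_y$, for $y\in\ell$, form a pencil. They are pairwise distinct, since $R$ acts on $\ell$ through all of $PGL_2$ and so doubly transitively. The base locus of the pencil is a proper closed $\Gamma$-stable subset of $E'$, so it does not contain $a$. Therefore $x$ is the only point $y$ with $a\in E_y$, and $\Gamma_a$ fixes it.

\item Let $\alpha$ raise $Y=\overline{Zx}$, and let $P$ be the stabilizer of the $\alpha$-line through $x$. The scheme $Z\cap P$ lies between $(\Gamma_a)^\circ$ and $\Gamma_a$. So it is smooth by step 1, and it fixes $x$ by step 2. Thus $x$ and $\pi_\alpha(x)$ have the same scheme-theoretic stabilizer in $Z$, and $Y\to\pi_\alpha(Y)$ is birational. The variety $Y^\alpha$ is irreducible and $Z$-stable, hence an orbit closure. We conclude by Theorem \ref{theo:Brion}(i) and induction on the codimension. \qed
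\end{enumerate}

\section{Birationality in type A, beyond order two}\label{sec:typeA}

When the number of orbits is infinite, $Y^\alpha$ need not be an orbit closure. We therefore run the induction on a larger class of varieties.

\begin{prop}\label{prop:typeA}
Let $G=GL(V)$ and let $e$ be nilpotent with $\rk e^2=1$. Then every $Z$-orbit closure in $\B$ is multiplicity-free.
\end{prop}

\subsection{Context}

We have $e^3=0$, so the hyperplane $V'=\ker e^2$ contains $\im e$. The restriction $y=e|_{V'}$ has square zero. Put
\[
\A=\{x\in\Hom(V,V'): x|_{V'}=y\},\qquad \I=\{X\in\Hom(V,V'): X|_{V'}\text{ commutes with }y\}.
\]
For a subspace $\J\subset\End V$ closed under products, let $\J^\times$ be the group of invertible elements of $1+\J$. It is smooth and connected. Its scheme-theoretic intersection with a parabolic subgroup $P$ is $(\J\cap\pp)^\times$. For $X\in\I$ and $x\in\A$, the commutator $[X,x]=Xx-yX$ vanishes on $V'$. Hence
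\begin{equation}\label{eq:conj}
(1+X)\,x\,(1+X)^{-1}=x+[X,x]\qquad\text{and}\qquad y\,[X,x]=Xx^2,
\end{equation}
the first formula holding whenever $1+X$ is invertible.

Let $LU$ be the stabilizer of the flag $\im y\subset\ker y\subset V'$, with $L=GL_r\times GL_s\times GL_r\times GL_1$. Then $\I^\times=HU$ with $H=\{(A,C,A,1)\}$, and $(L,H,0)$ is folded. Every $U$-orbit in $\B$ meets one of the finitely many copies of $\B_L$. So by Lemma \ref{lem:admissible}(i), every $\I^\times$-orbit contains a coordinate flag for a Jordan basis of $y$ completed by one vector. In particular these orbits are finite in number, and we have the following.
\begin{quote}
$(*)$ For every flag $F$ there is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$ whose projectors $\eps_i$ preserve $F$, such that $V'=V_1\oplus\dots\oplus V_m$ is a decomposition into Jordan blocks of $y$.
\end{quote}
By $(*)$, the stabilizer of any flag in $\I^\times$ contains a torus with finitely many orbits in $\im y$. So $\I^\times$ has finitely many orbits in $\B\times\im y$.

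From now on $\J$ is the left ideal $\{X\in\I:Xe^2=0\}$ of $\I$, and $K=\J^\times$. This group is the stabilizer in $\I^\times$ of a vector spanning $\im e^2\subset\im y$. Hence $K$ has finitely many orbits in $\B$. By \eqref{eq:conj}, the $K$-conjugacy class $\Omega$ of $e$ is open in the affine space $\A_1=e+[\J,e]$, and $x^2=e^2$ for all $x\in\A_1$. The stabilizer of $e$ in $K$ is the smooth connected group $Z_1=\{X\in\I:[X,e]=0\}^\times$. As $Z$ preserves $V'$, we have $Z=k^\times Z_1$.

\subsection{Proof of Proposition \ref{prop:typeA}}

Let $F$ be a flag and $\Lambda\subset\A_1$ a $K_F$-stable affine subspace meeting $\Omega$. Put
\[
\Y(F,\Lambda)=\overline{K\cdot(\{F\}\times\Lambda)}\subset\B\times\A_1 .
\]
We have $\B\times\Omega=K\times^{Z_1}\B$. So the part of $\Y(F,\Lambda)$ over $\Omega$ is $K\times^{Z_1}Y$, for an irreducible closed subvariety $Y=Y(F,\Lambda)$ of $\B$. Every orbit closure $\overline{ZF}$ has this form: take $\Lambda=\overline{K_F\cdot e}$, which is an affine subspace by \eqref{eq:conj}. By Theorem \ref{theo:Brion}(i), it suffices to show that if $\alpha$ raises $Y=Y(F,\Lambda)$, then $\pi_\alpha$ is birational on $Y$ and $Y^\alpha$ has the same form.

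Let $\ell$ be the $\alpha$-line through $F$, let $P$ be its stabilizer, and put $R=(\J\cap\pp)^\times$. Over the orbit $K/R\subset G/P_\alpha$, the variety $\Y(F,\Lambda)$ is the homogeneous bundle with fiber
\[
\Y_\ell=\overline{R\cdot(\{F\}\times\Lambda)}\subset\ell\times\A_1 .
\]
So the projection $\Y_\ell\to\Lambda':=\overline{R\cdot\Lambda}$ is generically finite, of the same degree as $Y\to\pi_\alpha(Y)$. We show that it is birational and that $\Lambda'$ is an affine subspace. This will finish the proof. Indeed $R$ has finitely many orbits in $\ell$, and $Y^\alpha=Y(F',\Lambda')$ for $F'$ in the dense one.

If $R$ fixes $F$, there is nothing to prove. Otherwise $\dim\Y_\ell=\dim\Lambda+1$, so $\Lambda'\neq\Lambda$. Some $X\in\J\cap\pp$ does not preserve $F$. With the projectors of $(*)$, we have $X=\sum_{i\geq1}\eps_iX$, and each term lies in $\J\cap\pp$. So we may assume $\im X\subset V_i$ for one $i\geq1$.

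For $x\in\A_1$, the operator $[X,x]$ vanishes on $V'$ and has image in $V_i$. It is killed by $y$, by \eqref{eq:conj}. So it belongs to $\Hom(V/V',V_i\cap\ker y)$, which is a line $kd$. Write $[X,x]=\varphi(x)d$, where $\varphi$ is an affine function. The rational map
\[
k\times\Lambda\dashrightarrow\Y_\ell,\qquad (t,x)\mapsto(1+tX)\cdot(F,x)=\bigl((1+tX)F,\ x+t\varphi(x)d\bigr)
\]
is injective where $1+tX$ is invertible, hence dominant. As $\Lambda'\neq\Lambda$, the function $\varphi$ is not zero on $\Lambda$ and $d$ is not parallel to $\Lambda$. Therefore $\Lambda'=\Lambda+kd$, and the composite $k\times\Lambda\dashrightarrow\Y_\ell\to\Lambda'$ is birational. So $\Y_\ell\to\Lambda'$ is birational too. \qed

\section{Rational resolutions and global $F$-regularity}\label{sec:Freg}

We identify weights with divisor classes on $\B$, so that $\rho$ has degree one on every line.

\subsection{Closed orbits}

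\begin{lem}\label{lem:closed}
Suppose that $Z=HU$ has a model with $E=0$. Then every orbit closure is obtained by successive raisings from a closed orbit $Y_0$. This orbit is a flag variety, and $-K_{Y_0}-\rho$ is globally generated on it.
\end{lem}

\begin{proof}
Say that an orbit $O$ can be \emph{lowered} if it meets some $\alpha$-line in a dense proper subset. Then $\overline O$ is obtained by raising the closure of the orbit of a missing point of this line. So it suffices to study the orbits which cannot be lowered.

Take $B\subset Q$. Suppose that $O\subset QwB/B$, where $w\neq1$ has minimal length in its coset under the Weyl group of $L$. Choose a simple root $\alpha$ with $w\alpha<0$. Then $U_{-w\alpha}\subset U$ is transitive on the $\alpha$-line through $wB$ with the point $ws_\alpha B$ removed, and this point lies in another $Q$-orbit. As $U$ is normal in $Q$, the orbit $O$ can be lowered. We are left with the $H$-orbits in $Q/B=\B_L$, and we may treat the two kinds of factors separately.

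The anticanonical class of a full flag variety has degree two on each Schubert curve. So we must show that the remaining orbits are closed, and are full flag varieties on whose Schubert curves $\rho$ has degree at most two.

For a quadric pair, $O_i$ is lowered by a line on which $F_{i+1}$ varies. The two other orbits are flag varieties of $SO_{2j}$, which are points if $j=1$. For $j\geq2$ the simple coroots of $SO_{2j}$ are $\alpha_1^\vee,\dots,\alpha_{j-1}^\vee$ and $\alpha_{j-1}^\vee+\alpha_j^\vee$, which gives the bound.

In the folded case, write $O=Hx$ with $x$ a $T$-fixed point, corresponding to a positive system $\Psi\subset\Phi_L$. If $\sigma\gamma\notin\Psi$ for a simple root $\gamma$ of $\Psi$, the proof of Lemma \ref{lem:admissible}(ii) shows that the corresponding line lowers $O$. So we may assume $\sigma\Psi=\Psi$. The orbits of this kind all have the same dimension, half the number of $\sigma$-orbits in $\Phi_L$. This is therefore the smallest orbit dimension, and they are closed.

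The unipotent radical of $H$ acts trivially on closed orbits. Using $\Psi$ and $-\Psi$, we see that it lies in $T$, so $H$ is reductive. The smooth solvable group $H_x$ is then a Borel subgroup. Each simple root of $H$ is the restriction of a simple root $\gamma$ of $\Psi$. By (F2), the Schubert curve $\overline{H_{-\gamma}x}$ is a line, or a diagonal in a product of two lines. So its degree is at most two.
\end{proof}

\subsection{Towers over a closed orbit}

Let $Y_0\subset\B$ be a multiplicity-free subvariety which is a flag variety, with $-K_{Y_0}-\rho$ globally generated. Let $Y_i=Y_{i-1}^{\alpha_i}$ for $1\leq i\leq n$, where each $\alpha_i$ is a simple root raising $Y_{i-1}$. Put $X_0=Y_0$ and $X_i=X_{i-1}\times_{G/P_{\alpha_i}}\B$. Let $q_i\colon X_i\to Y_i$ be the second projection.

\begin{prop}\label{prop:tower}
The map $q_n$ is a rational resolution. If $p>0$, then $X_n$ and $Y_n$ are globally $F$-regular.
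\end{prop}

\begin{proof}
By Theorem \ref{theo:Brion}, the $Y_i$ are normal and Cohen--Macaulay, and $\pi=\pi_{\alpha_i}$ maps $Y_{i-1}$ birationally onto the normal variety $\pi(Y_i)$. The fibers have dimension at most one, so $R^1\pi_*\OO_{Y_{i-1}}$ is a quotient of $R^1\pi_*\OO_\B=0$. The map $q_i$ is the base change of $\pi q_{i-1}$ by the flat map $Y_i\to\pi(Y_i)$. By induction, $q_i$ is birational and $Rq_{i*}\OO_{X_i}=\OO_{Y_i}$. Since $Y_i$ is Cohen--Macaulay, duality gives $Rq_{i*}\omega_{X_i}=\omega_{Y_i}$.

Let $D_i$ denote the diagonal section $X_{i-1}\subset X_i$, as well as its preimages higher in the tower. In $X=X_n$ these divisors meet transversally along $X_0$. Put $D=\sum D_i$. For a weight $\mu$, let $\mu^{(i)}$ be its pullback by $q_i$. The relative tangent bundle of $X_i\to X_{i-1}$ has class $\alpha_i^{(i)}$, and
\begin{equation}\label{eq:classes}
\rho^{(i-1)}+\alpha_i^{(i)}=\rho^{(i)}+D_i ,
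\end{equation}
because the two sides agree on the fibers and on the section. Summing over $i$ gives
\[
-K_X=D+\rho^{(n)}+M,
\]
where $M$ is the pullback of $-K_{X_0}-\rho$.

Assume $p>0$. A flag variety is Frobenius split, and multiplication of sections of globally generated line bundles on it is surjective \cite[Theorems 2.2.5, 3.1.2]{BK}. With Theorem \ref{theo:Brion}(ii), this gives sections $s$ of $(p-1)\rho$ on $\B$ and $s'$ of $(p-1)(-K_{X_0}-\rho)$ on $X_0$ whose product splits $X_0$. Let $d$ be an equation of $D$. Pulling back $s$ and $s'$, we get a section $d^{p-1}(q_n^*s)s'$ of $\omega_X^{1-p}$, that is, a map $\varphi\colon F_*\OO_X\to\OO_X$.

Take local coordinates $(t,z)$ with $D_i=\{t_i=0\}$. By the formula for the trace of Frobenius \cite[Section 1.3]{BK}, the trace of $(t_1\cdots t_n)^{p-1}f(t,z)$ restricts on $X_0$ to the trace of $f(0,z)$. So the constant $\varphi(1)$ is nonzero. Hence $\OO_X\to F_*\OO_X(\Delta)$ splits, where $\Delta=D+\operatorname{div}(q_n^*s)$. By iteration, for every effective divisor $\Delta'$ supported on $\Delta$, the map $\OO_X\to F^\nu_*\OO_X(\Delta')$ splits for some $\nu$.

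We claim that such a $\Delta'$ can be chosen ample. It is enough to find on each $X_i$ an ample class $A_i=a_i\rho^{(i)}+\sum_{j\leq i}b_{ij}D_j$ with positive integer coefficients. Take $A_0=\rho^{(0)}$. For large $N$ the weight $N\rho+a_{i-1}\alpha_i$ is ample on $\B$. As $X_i\subset X_{i-1}\times\B$, the class $A_i=A_{i-1}+(N\rho+a_{i-1}\alpha_i)^{(i)}$ is ample. It has the required form by \eqref{eq:classes}.

A smooth projective variety which splits in this way along an ample effective divisor is globally $F$-regular \cite[Theorem 3.10]{Sm}. This property passes to $Y_n$ because $q_{n*}\OO_X=\OO_{Y_n}$ \cite[Lemma 1.2]{LRT}.
\end{proof}

\section{Non-normal orbit closures}\label{sec:counter}

\subsection{Elements of conic type}

The next argument uses a birational map with a disconnected fiber; compare the examples in \cite{Br01,BP}.

\begin{prop}\label{prop:conic}
If $e$ is spherical and of conic type, some $Z$-orbit closure is not normal.
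\end{prop}

\begin{proof}
We may assume $G$ simple. We first find a standard parabolic subgroup $Q=LU$ containing $Z$, adjacent simple roots $\alpha\in\Phi_L$ and $\beta\notin\Phi_L$, and an irreducible closed $Z$-stable $Y_1\subset Q/B$ meeting some $\alpha$-line $\ell$ in exactly two points.

In type C, let $Q$ be the stabilizer of $W=\im e$, of dimension $r\geq3$. The element $e$ is a nondegenerate quadratic form on $W^*$. Let $Y_1$ consist of the flags with $F_r=W$ and with $F_{r-1}$ on the corresponding irreducible quadric of $\mathbb P(W^*)$. Take $\alpha=\alpha_{r-1}$ and $\beta=\alpha_r$.

In type F$_4$, take $e=e_{\beta_1}+e_{\beta_2}$ with the roots of Section \ref{sec:char2}, and $Q=P(\varpi_2^\vee)$. Since $p\neq2$, the space $\g(2)$ is the module of ternary quadratic forms for the factor of $L$ with simple roots $\alpha_3,\alpha_4$, and $e$ is the form $x^2+yz$. By Lemma \ref{lem:Kempf}, $Z$ preserves a smooth conic in each of the two projective planes attached to this factor. Let $Y_1$ be the preimage of the conic in the plane where $\alpha_3$-lines are not contracted. Take $\alpha=\alpha_3$ and $\beta=\alpha_2$.

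Put $Y_2=Y_1^\beta$. A $\beta$-line meets $Q/B$ at most once, so $Y_2\cap Q/B=Y_1$. Thus $\ell$ meets $Y_2$ in exactly two points. On the other hand $Y_2\setminus Y_1$ lies in the orbit $Qs_\beta B/B$. On this orbit $\pi_\alpha$ is an immersion, because $-s_\beta\alpha\notin\Phi_Q$. So $Y_2\to\pi_\alpha(Y_2)$ is birational with a disconnected fiber. By Zariski's main theorem $\pi_\alpha(Y_2)$ is not normal, and neither is $Y_2^\alpha$. The latter is an orbit closure because $e$ is spherical.
\end{proof}

\subsection{Jordan types $(4)$ and $(3,3)$}

The first example is the Peterson variety, which is known not to be normal over $\mathbb C$ \cite{Ko,IY}. We give a proof in every characteristic.

\begin{prop}\label{prop:4}
If $e\in\mathfrak{gl}_4$ has Jordan type $(4)$, some $Z$-orbit closure is not normal.
\end{prop}

\begin{proof}
Let $e$ be multiplication by $t$ on $k[t]/(t^4)$, and let $F$ be the flag of the basis $1,t,t^2,t^3$. The Pl\"ucker coordinates of $(1+at+bt^2+ct^3)F$ are
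\[
[1:a:b:c],\qquad[1:a:b:b':l:m],\qquad[1:a:b':c'],
\]
where $b'=a^2-b$, $c'=a^3-2ab+c$, $l=ab-c$ and $m=b^2-ac$. Consider the affine chart of $\overline{ZF}$ obtained by dividing these three vectors by $b$, $m$ and $b'$. Its ring is generated by $x=c/b$, $y=c'/b'$ and
\begin{equation}\label{eq:gens}
1/b,\quad a/b,\quad 1/b',\quad a/b',\quad 1/m,\quad a/m,\quad b/m,\quad b'/m,\quad l/m .
\end{equation}
With $d=x+y-2a$, one finds
\[
b=\frac{a^2(y-a)}d,\qquad b'=\frac{a^2(x-a)}d,\qquad l=b(a-x),\qquad m=\frac{ab(a-x)(x+y-a)}d .
\]
So the function field is $\kappa(a)$, where $\kappa=k(x,y)$. If $\overline{ZF}$ were normal, the $\kappa$-algebra $A$ generated by \eqref{eq:gens} would be the ring of an open subset of $\mathbb P^1_\kappa$.

If $p\neq2$, the pole orders of $(a,b,b',l,m)$ are $(0,1,1,1,2)$ at $d=0$ and $(1,2,2,3,4)$ at $a=\infty$. The functions \eqref{eq:gens} vanish at both points, so $A$ does not separate them. If $p=2$, the pole orders at $a=\infty$ are $(1,3,3,4,6)$. The functions \eqref{eq:gens} vanish there to order at least two, so $A$ contains no uniformizer. Both cases are contradictory.
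\end{proof}

\begin{prop}\label{prop:33}
If $e\in\mathfrak{gl}_6$ has Jordan type $(3,3)$, some $Z$-orbit closure is not normal.
\end{prop}

\begin{proof}
By a \emph{block} we mean a module isomorphic to $k[e]/(e^3)$. Call a flag $kv\subset\ker\phi$ in a block \emph{regular} if $\phi(e^2v)\neq0$, and define its invariant to be $\phi(ev)/\phi(e^2v)$. Then $v$ generates the block, and the invariant determines the flag up to isomorphism of modules.

\smallskip
\emph{A map of degree two.} Let $W=k[s]/(s^3)$, $V=W\oplus W$, and $e(v,w)=(-s^2w,\,v+sw)$. Then $e(v,0)=(0,v)$, $e^2(v,0)=(-s^2v,sv)$ and $e^3=0$. So $\rk e^2=2$ and the Jordan type is $(3,3)$. Write $w=w_0+w_1s+w_2s^2$, and choose a complete flag $F$ with
\[
F_1=k(1,0),\qquad F_3=W\oplus0,\qquad F_5=\{(v,w):w_0+w_2=0\}.
\]
Call a block $V'\subset V$ \emph{special} if $\dim(V'\cap F_i)$ jumps at $i=3,5,6$ and the flags induced on $V'$ and $V/V'$ are regular. Let $c'$ and $c''$ be their invariants.

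A special block is generated by a vector $(v,0)$. The flag of $V/V'$ is given by the vector $(1,0)$ and the linear form $(v',w)\mapsto\det(v,sv,w)$. We have $\det(v,sv,1)=v_1^2-v_0v_2$ and $\det(v,sv,s)=-v_0v_1$. So we may normalize $v=1+as+bs^2$ with $a\neq0$, and then
\[
c'=\frac{1+b}a,\qquad c''=\frac ba-a,\qquad c'-c''=a+\frac1a .
\]
Conversely a general pair $(a,b)$ gives a special block, since $v$ is then a general point of $\mathbb P(W)$ and $\langle v,sv\rangle$ is a general plane of $W$. Hence, in every characteristic, a general pair $(c',c'')$ comes from exactly two special blocks.

\smallskip
\emph{Limit points.} Fix a decomposition $V=V_1\oplus V_2$ into blocks. Let $\lambda(t)\in Z$ act by $t$ on $V_1$ and by $1$ on $V_2$. Let $x(c',c'')\in\B$ be the direct sum of regular flags of $V_1$ and $V_2$ with invariants $c'$ and $c''$, and with jumps at $3,5,6$ and at $1,2,4$. We choose it to depend algebraically on $(c',c'')$. Put
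\[
\Sigma=\{z\in Z:\lim_{t\to0}\lambda(t)zF=x(c',c'')\}.
\]
The limit is the direct sum of the flags induced by $zF$ on $V_1$ and on $V/V_1$. Every block in $V$ is a direct summand, so $Z$ is transitive on these blocks. Therefore $z\mapsto z^{-1}V_1$ maps $\Sigma$ onto the set of special blocks with invariants $(c',c'')$. For general $(c',c'')$ it follows that $x(c',c'')\in Y:=\overline{ZF}$ and that $\Sigma$ is disconnected.

\smallskip
\emph{Dimensions.} We have $\dim Z=12$, and $\dim Y\leq11$ because scalars act trivially. Consider the four components of a module endomorphism preserving $x(c',c'')$, and evaluate them on the generators given by the two regular flags. The diagonal components are scalars. The component $V_2\to V_1$ is zero. The component $V_1\to V_2$ sends the generator into a fixed plane. So the orbit of $x(c',c'')$ has dimension at least $8$. These orbits are pairwise distinct, by the Krull--Schmidt theorem for filtered modules. Hence, as $(c',c'')$ runs over any dense open set, they fill a set of dimension at least $10$.

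Suppose that $Y$ is normal. Its singular locus is $Z$-stable of dimension at most $9$, so a general $x(c',c'')$ is a smooth point of $Y$. By \cite{BB}, the points of $Y$ which $\lambda$ contracts to it form an affine space. The intersection of this space with the open orbit $ZF$ is thus irreducible. Its preimage in $Z$ is $\Sigma$. The stabilizer $Z_F$ is connected, being the group of units of an algebra. So $\Sigma$ is connected, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Proof of Theorems \ref{theo:spherical} and \ref{theo:Freg}.}
Multiplicity-freeness is preserved by products. So for Theorem \ref{theo:spherical}(i) we may assume $\Phi$ irreducible. If $Z$ contains a maximal unipotent subgroup, its orbit closures are Schubert varieties. Otherwise $Z$ has a model by Propositions \ref{prop:list} and \ref{prop:models}, and Lemma \ref{lem:model} applies. The other properties follow from Theorem \ref{theo:Brion}(ii). Part (ii) is Proposition \ref{prop:conic}.

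In Theorem \ref{theo:Freg}, each simple factor has a model with $E=0$. The conclusions of Lemmas \ref{lem:model} and \ref{lem:closed} pass to products, so Proposition \ref{prop:tower} applies. The tower is $Z$-equivariant by construction. \qed

\paragraph{Proof of Corollary \ref{cor:classical} and Remark \ref{rqe:Jacques}.}
For $GL_n$, a Jordan basis gives $e=e_\Pi$. For $SO_n$ and totally isotropic image, $e=\sum f_i\wedge f_i'$ for a basis of the image. Completing this basis to a hyperbolic one, we get $e=e_\Pi$ with $\Pi=\{\epsilon_1-\epsilon_2,\epsilon_3-\epsilon_4,\dots\}$. In both cases the roots of $\Pi$ are long and $h_\Pi$ has weights in $\{0,\pm1\}$ on $V$, so the height is two. These are the elements of \cite{Ja}, whose centralizers are connected by \cite[Section 1.3]{Ja}.

For $SO_{2m}$ with $p=2$, the polar form vanishes on $\im e$. If the quadratic form does not, its zeros form a hyperplane $W_1\subset\im e$. Then $e=f\wedge u+\omega$, with $u$ anisotropic and $W_1=kf\oplus\supp\omega$. The vector $u$ lies in a hyperbolic plane orthogonal to $W_1$. Thus $e=e_\Pi$ with $\Pi=\{\epsilon_{m-1}\pm\epsilon_m,\epsilon_1-\epsilon_2,\epsilon_3-\epsilon_4,\dots\}$.

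In all these cases, and in types B and C with $p=2$, the element $e$ is spherical by Proposition \ref{prop:models} and Lemma \ref{lem:model}. For $Sp_n$ with $p\neq2$ it is spherical by \cite{Pa94,FR}. So Theorem \ref{theo:spherical} applies. \qed

\paragraph{Proof of Theorem \ref{theo:A}.}
Part (i) follows from Theorem \ref{theo:spherical} if $e^2=0$, and from Proposition \ref{prop:typeA} and Theorem \ref{theo:Brion} if $\rk e^2=1$.

For (ii), we first show that normality of all orbit closures passes to direct summands. Let $V=V_1\oplus V_2$ be $e$-stable, with centralizers $Z_1$ and $Z_2$, and put $m=\dim V_1$. Scaling $V_2$ to zero defines a retraction $r$ of the open set $\mathcal U=\{F_m\cap V_2=0\}$ onto $\{F_m=V_1\}$, which is the product of the flag varieties of $V_1$ and $V_2$. Let $F=(F',F'')$ be a point of this product. A general $z\in Z$ factors inside $Z$ as
\[
z=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}z_1&0\\0&z_2\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix},
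\]
and then $r(zF)=(z_1F',z_2F'')$. So $\overline{Z_1F'}\times\overline{Z_2F''}$ is a retract of $\overline{ZF}\cap\mathcal U$. A retract of a normal variety is normal, since its normalization map has a section.

If $\rk e^2\geq2$, then $e$ has a direct summand of Jordan type $(3,3)$, or of type $(m)$ with $m\geq4$. The first case is Proposition \ref{prop:33}. In the second, the flags of the summand with $F_i=\ker e^i$ for $i\geq4$ form a closed stable copy of the flag variety of $\ker e^4$. The centralizer acts on it through the full centralizer of a block of size four. So Proposition \ref{prop:4} gives a non-normal orbit closure. \qed

\end{document}
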